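\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fgh}{\mathfrak g^{\wedge}}
\newcommand{\G}{\Gamma}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\ph}{\mathrm h}
\newcommand{\Oph}{\mathrm{Op}_{\ph}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Frobenius functional on small balls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Reznikov proved a power saving bound for the mass of the Frobenius functional of a co-compact lattice on a shrinking ball around a regular nilpotent point. We give a short proof which uses neither the Nelson--Venkatesh operator calculus nor quantitative Frobenius reciprocity. The exponent is explicit, and the constant does not depend on the representation.
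\end{abstract}

\maketitle

\section{Introduction}

\subsection{Estimates of automorphic kernels}

In the Orbit Method of P. Nelson and A. Venkatesh \cite{NV}, a function on the dual of a Lie algebra defines an operator on each automorphic representation, and hence an automorphic kernel. A. Reznikov \cite{R} showed that on a compact quotient this kernel beats the trivial bound by a power once the function is concentrated near a regular nilpotent point. The purpose of this note is to simplify the proof. We begin with the definitions, mostly in the notation of \cite{R}.

\subsubsection{Operators}

Let $G$ be a real reductive group of Harish-Chandra's class. This includes connected semi-simple groups with finite center and the real points of connected reductive groups. Let $\fg$ be its Lie algebra, with a fixed norm $|\cdot|$. Put $\fgh=i\fg^*$, and write $x\xi\in i\mathbb R$ for the pairing of $x\in\fg$ with $\xi\in\fgh$.

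Fix an open neighborhood $\mathcal G$ of $0\in\fg$ on which $\exp$ is a chart, and a cutoff $\chi\in C_c^\infty(\mathcal G)$. In this chart the Haar measure is $dg=j(x)\,dx$ with $j$ smooth and positive. For a Schwartz function $a\in\CS(\fgh)$, a unitary representation $\pi$ and $0<\ph\le 1$, set
\begin{equation}\label{op}
\Oph(a)=\int_\fg\chi(\ph x)\,a^\vee(x)\,\pi(\exp\ph x)\,dx,
\qquad a^\vee(x)=\int_{\fgh}a(\xi)e^{-x\xi}\,d\xi .
\end{equation}
This definition is all that our proof takes from \cite{NV}.

\subsubsection{The Frobenius functional}

Let $\G\subset G$ be a co-compact lattice. Give $X=\G\backslash G$ its invariant probability measure and the base point $\bar e=\G e$. An automorphic representation $(\pi,\nu)$ consists of an irreducible unitary representation $\pi$ on a Hilbert space $L$ and an equivariant isometry $\nu:L\to L^2(X)$. Let $V\subset L$ be the Fr\'echet space of smooth vectors. For $v\in V$ the function $\phi_v=\nu(v)$ is smooth, its value at any point is continuous in $v$, and $\phi_{\pi(g)v}(z)=\phi_v(zg)$. The Frobenius functional is $I(v)=\phi_v(\bar e)$.

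\subsection{Mass of small balls}

Regard $I$ as a distribution vector, so that $I(v)=\langle v,I\rangle$. The operator \eqref{op} has the form $\pi(f)=\int_G f(g)\pi(g)\,dg$ with $f\in C_c^\infty(G)$, so it takes distribution vectors to smooth vectors. The mass of $I$ on the symbol $a$ is
\[
E_\ph(a)=I\big(\Oph(a)I\big)=\langle\Oph(a)I,I\rangle .
\]

{\bf Assumptions.} As in \cite{R}, the group $G$ is quasi-split. We denote by $\CN\subset\fgh$ the nilcone and put
\[
d=\tfrac12(\dim\fg-\rk\fg_{\mathbb C}).
\]
If $\pi$ is tempered and generic, then $2d$ is the dimension of its coadjoint multiorbit, so this is the number $d$ of \cite{R}.

For a fixed symbol $a\ge0$ and a fixed such $\pi$, a method of J. Bernstein and Reznikov gives $E_\ph(a)\ll\ph^{-d}$. Nelson and Venkatesh found the limit of $\ph^dE_\ph(a)$ by means of Ratner's theorem. See \cite[Theorems 1.1 and 1.2]{R} for both results. We are concerned with the shrinking symbols
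\begin{equation}\label{symbol}
a_\ph(\xi)=\alpha\big((\xi-\xi_0)/\ph^\delta\big).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{R}}]\label{R-thm}
Fix a tempered generic automorphic representation, a regular point $0\ne\xi_0\in\CN$, a smooth function $\alpha\ge0$ supported in the unit ball, and $0<\delta<1/2$. Then $E_\ph(a_\ph)\le C\,\ph^{-d+\sigma}$ for some $\sigma=\sigma(\delta)>0$ and an effective constant $C$ independent of $\ph$.
\end{theorem}

Our argument gives a little more at no extra cost. Choose a non-degenerate invariant symmetric form $\beta$ on $\fg$. For $\xi_0\in\CN$, let $x_0\in[\fg,\fg]$ be the nilpotent element such that $x\xi_0=i\beta(x,x_0)$ for all $x\in\fg$. If $x_0\neq0$, the Jacobson--Morozov theorem \cite[\S9.2]{CM} includes it in a real $\mathfrak{sl}_2$-triple, and we let $H$ be half of the neutral element. If $x_0=0$, we let $H=0$. In both cases
\begin{equation}\label{H}
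[H,x_0]=x_0,\qquad \ad H\ \text{is diagonalizable over }\mathbb R .
\end{equation}
Denote by $\ell\ge0$ the largest eigenvalue of $\ad H$.

\begin{theorem}\label{main-thm}
Let $\xi_0\in\CN$ and $\alpha\in\CS(\fgh)$. There is an effective constant $C=C(G,\G,\chi,\xi_0,\alpha)$ such that
\[
|E_\ph(a_\ph)|\le C\,\ph^{-d+\sigma},\qquad \sigma=\frac{d\,\delta}{\ell+1},
\]
for every automorphic representation $(\pi,\nu)$, every $0<\delta\le1/2$ and every $0<\ph\le1$.
\end{theorem}

For regular $\xi_0\neq0$, the number $\ell$ is the greatest height of a root of $\fg_{\mathbb C}$. Thus $\sigma$ is positive and depends only on $\delta$ and $G$, and Theorem \ref{R-thm} follows. For $\mathrm{SL}_n(\mathbb R)$ one gets $\sigma=(n-1)\delta/2$.

The symbol is printed in \cite{R} as $\alpha(\xi_0-\xi/\ph^\delta)$, while the proof there treats it as a bump on the $\ph^\delta$-ball around $\xi_0$, as in \eqref{symbol}. Theorem \ref{main-thm} also covers the printed formula, which is \eqref{symbol} with center $0$ and profile $\xi\mapsto\alpha(\xi_0-\xi)$.

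\subsubsection{The method}

Two ideas in the proof are borrowed. The saving comes from contracting $\xi_0$ towards the origin by a split torus. This is the idea of \cite{R}, and it has a precursor in the invariant norms of \cite{BR1}. Estimating an evaluation functional by averaging over $X$ is the idea behind the quantitative Frobenius reciprocity of \cite{BR2}. It is combined with the growth of $K$-types in \cite{BGKKS}.

In \cite{R}, a square root of the symbol and the composition theorem of \cite{NV} reduce the problem to a sup norm. The theorem of \cite{BR2} bounds that norm by a Sobolev form of order $d+\varepsilon$, which is built from $\ph$-dependent symbols and needs its own invertibility and trace estimates. The symbol is then moved by the approximate equivariance of $\Oph$.

We avoid these steps by means of two observations. First, \emph{one} good point of $X$ is enough, wherever it lies, because every point is reached from $\bar e$ by a torus element of our choice followed by a bounded element. Such a point exists since a function cannot exceed its mean everywhere. Second, one can move a \emph{differential operator} in place of the symbol, and this produces no error term. The outcome is an identity
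\[
I=Bu,\qquad u\in L,\quad \|u\|^2\ll\ph^{-d+\sigma},
\]
in which $B$ differentiates only along directions where the integral defining $\Oph(a_\ph)$ varies slowly. Integration by parts finishes the proof.

\subsubsection{Remark: varying representations}

Since $C$ is independent of $\pi$, we also obtain the bound predicted by Conjecture (3) of \cite{R} when $\G$ is co-compact and $\xi_0$ is nilpotent. We claim nothing about other centers, or about the sharp bounds conjectured there.

\section{Frobenius functional, $K$-types and wave packets}

From now on, implied constants are effective and independent of $\ph$, $\delta$ and $(\pi,\nu)$. Elements of the enveloping algebra act on $V$ through $\pi$. We fix an integer $m>d/4$.

\subsection{Counting $K$-types}

Let $G=KAN$ be an Iwasawa decomposition and $M$ the centralizer of $A$ in $K$. As $G$ is quasi-split, the Lie algebra of $MA$ is a Cartan subalgebra. Hence the identity component $M^0$ is a torus, and $\dim K/M=\dim N=d$.

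Let $\{Z_k\}$ be an orthonormal basis of $\fk$ for a $K$-invariant inner product, and put $\Delta=-\sum_kZ_k^2$. We use two classical facts.
\begin{enumerate}
\item The restriction $\pi|_K$ is contained in $\Ind_M^K\tau$ for some irreducible representation $\tau$ of $M$. This follows from Harish-Chandra's admissibility and subquotient theorems. The $K$-finite vectors form a dense subspace of $V$. See \cite[Chapter 3]{W}.
\item The heat trace of a closed Riemannian manifold of dimension $d$ is $O(1+s^{-d/2})$ at time $s>0$. See \cite[Chapter VI]{C}.
\end{enumerate}
Choose an orthonormal basis in each $K$-isotypic component of $L$, and let $\{v_n\}$ be the union of these bases. Then $\Delta v_n=\lambda_nv_n$ with $\lambda_n\ge0$. For a fixed $\pi$, the next lemma is just Weyl's bound for a vector bundle on $K/M$. We include a proof to make the uniformity visible.

\begin{lemma}\label{count}
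For $R\ge1$ we have $\sum_n(1+\lambda_n/R^2)^{-2m}\ll R^d$.
\end{lemma}

\begin{proof}
Let $p_s\ge0$ be the convolution kernel of $e^{-s\Delta}$ on $K$. Give $K$ and $M$ their Haar probability measures. By (1) and the formula for an induced character,
\[
\sum_ne^{-s\lambda_n}\le\int_Mp_s\,\overline{\tr\tau}
\le\dim\tau\int_Mp_s
=\dim\tau\cdot\tr\big(e^{-s\Delta}\,\big|\,L^2(K/M)\big).
\]
Since $M^0$ is abelian, $\dim\tau\le[M:M^0]$. So the right side is $O(1+s^{-d/2})$ by (2). Replace $s$ by $s/R^2$ and integrate against $s^{2m-1}e^{-s}\,ds$ over $(0,\infty)$.
\end{proof}

\begin{cor}\label{point}
For every $R\ge1$ there are a point $z\in X$ and a vector $w\in L$ such that $\|w\|^2\ll R^d$ and
\[
\phi_v(z)=\big\langle(1+\Delta/R^2)^mv,\,w\big\rangle\qquad(v\in V).
\]
\end{cor}

\begin{proof}
Because $\nu$ is an isometry, the mean over $X$ of the function
\[
S(z)=\sum_n(1+\lambda_n/R^2)^{-2m}\,|\phi_{v_n}(z)|^2
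\]
is the sum in Lemma \ref{count}. Choose $z$ at which $S$ is at most its mean, and put
$w=\sum_n(1+\lambda_n/R^2)^{-m}\,\overline{\phi_{v_n}(z)}\,v_n$.
Then $\|w\|^2=S(z)\ll R^d$. The identity holds for each $v_n$, and hence on $V$ by density and continuity.
\end{proof}

\subsection{Wave packets}

The following estimate is of a kind familiar from the microlocalized vectors of \cite{NV}. We check it directly from \eqref{op}.

\begin{lemma}\label{packet}
Fix $c>0$ and $q\in\mathbb N$. Let each of $P$ and $Q$ be a product of at most $q$ elements $Y\in\fg$ satisfying
\begin{equation}\label{slow}
|Y|\le c\,\ph^{1-\delta},\qquad |Y\xi_0|\le c\,\ph .
\end{equation}
Then $P\,\Oph(a_\ph)\,Q=\pi(f)$ for some $f\in C_c^\infty(G)$ with $\|f\|_{L^1(G)}\ll_{c,q}1$.
\end{lemma}

\begin{proof}
Put $\rho=\ph^{1-\delta}$, so that $\rho^2\le\ph\le1$. Call an $\ph$-dependent function $f$ a \emph{packet} if it is supported in $\exp(\supp\chi)$ and
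\[
f(\exp\rho y)=\rho^{-\dim G}\,e^{-\rho y\xi_0/\ph}\,F(y)\qquad(\rho y\in\mathcal G),
\]
where every Schwartz seminorm of the amplitude $F$, extended by zero, is $O(1)$. A packet has $\|f\|_{L^1(G)}=\int|F(y)|\,j(\rho y)\,dy\ll1$. Substituting $y=\ph^\delta x$ in \eqref{op} shows that $\Oph(a_\ph)=\pi(f)$ for the packet with amplitude $(\chi/j)(\rho y)\,\alpha^\vee(y)$.

Integration by parts writes $Y\pi(f)$ and $\pi(f)Y$ as $-\pi(\tilde Yf)$, where $\tilde Y$ is the right, respectively left, invariant vector field equal to $Y$ at the identity. By induction, it suffices to show that $\tilde Y$ takes packets to packets.

In the chart $\exp$, the value of $\tilde Y$ at $x$ is $J(x)Y$, where $J:\mathcal G\to\End(\fg)$ is smooth and $J(0)=1$. Write
\[
J(\rho y)Y=Y+\rho^2W(y),\qquad W(y)=\frac{J(\rho y)-1}{\rho}\cdot\frac Y\rho .
\]
Since $|Y/\rho|\le c$, the function $W$ and each of its derivatives are $O(1+|y|)$ for $\rho y\in\supp\chi$. If $f$ has amplitude $F$, then $\tilde Yf$ has amplitude
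\[
\Big(\frac Y\rho+\rho\,W(y)\Big)\cdot\nabla F(y)
-\Big(\frac{Y\xi_0}{\ph}+\frac{\rho^2}{\ph}\,W(y)\xi_0\Big)F(y).
\]
The quantities $Y/\rho$, $\rho$, $Y\xi_0/\ph$ and $\rho^2/\ph$ are all bounded. So every Schwartz seminorm of the new amplitude is again $O(1)$.
\end{proof}

\section{Proof of Theorem \ref{main-thm}}

\subsection{}

We first write $I$ as a derivative of a vector in $L$. Put
\[
t=\ph^{-\delta/(\ell+1)}\ge1,\qquad R=\frac1{\ph t}\ge1,\qquad g_t=\exp\big((\log t)H\big).
\]
By \eqref{H} and the invariance of $\beta$, every $x\in\fg$ satisfies
\begin{equation}\label{contract}
|\Ad(g_t)x|\ll t^\ell|x|,\qquad \big(\Ad(g_t)x\big)\xi_0=t^{-1}\,x\xi_0 .
\end{equation}

Since $X$ is compact, there is a compact set $\Omega_0\subset G$ with $\bar e\,\Omega_0=X$. The fixed compact set $\Omega=\Omega_0^{-1}\Omega_0$ then carries any point of $X$ to any other. Take $z$ and $w$ from Corollary \ref{point}, and write
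\[
z=\bar e\,g,\qquad g=g_t\,\omega,\quad\omega\in\Omega .
\]
For $v\in V$ we obtain
\[
I(v)=\phi_{\pi(g)^{-1}v}(z)
=\big\langle\pi(g)(1+\Delta/R^2)^m\pi(g)^{-1}v,\ \pi(g)w\big\rangle
=\langle Bv,u\rangle,
\]
where
\[
u=\pi(g)w,\qquad B=\Big(1-\sum_kY_k^2\Big)^m,\qquad Y_k=R^{-1}\Ad(g_t)\Ad(\omega)Z_k .
\]
As $B$ is formally self-adjoint, this says that $I=Bu$. Moreover $\|u\|^2=\|w\|^2\ll R^d$.

\subsection{}

The vectors $\Ad(\omega)Z_k$ are bounded, so \eqref{contract} gives
\[
|Y_k|\ll t^\ell/R=\ph^{1-\delta},\qquad |Y_k\xi_0|\ll t^{-1}/R=\ph .
\]
These are the conditions \eqref{slow}. Expand $B$ and apply Lemma \ref{packet}, with $q=2m$, to each of the boundedly many terms. We find that $B\,\Oph(a_\ph)\,B=\pi(f)$ with $f\in C_c^\infty(G)$ and $\|f\|_{L^1(G)}\ll1$. Therefore
\[
|E_\ph(a_\ph)|=\big|\langle\Oph(a_\ph)Bu,Bu\rangle\big|
=\big|\langle\pi(f)u,u\rangle\big|
\ll\|u\|^2\ll R^d=\ph^{-d+\sigma}.
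\]
This proves the theorem. \qed

\end{document}
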